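\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\inv}{^{-1}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{The finite groups with a free pair formed by\\ a Bass cyclic unit and a bicyclic unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
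We determine all the finite groups $G$ for which a Bass cyclic unit and a bicyclic unit of $\Z G$ generate a
non-abelian free group. This happens unless every element of $G$ has order dividing $4$ or $6$, or $G$ belongs to one
of five explicit families. No power of the bicyclic unit has to be taken. For the excluded groups, every Bass cyclic
unit has a power which commutes with all the bicyclic units.
\end{abstract}

\section{Introduction}

Two elements of a group form a \emph{free pair} if they are a basis of a free group of rank two. Let $G$ be a finite
group. By a theorem of Hartley and Pickel \cite{HP}, the integral group ring $\Z G$ contains a free pair of units
unless $G$ is abelian or a Hamiltonian $2$-group. It is natural to look for such a pair in the two classical families
of units. Write $\widehat h$ for the sum of the elements of $\GEN h$. The \emph{bicyclic units} are
$$\beta_{x,h}=1+(1-h)x\widehat h \quad\mbox{and}\quad \gamma_{x,h}=1+\widehat h x(1-h) \qquad (x,h\in G),$$
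and the \emph{Bass cyclic units} based on an element $a\in G$ of order $d$ are
$$u_{k,m}(a)=(1+a+\dots+a^{k-1})^m+\frac{1-k^m}{d}\,\widehat a \qquad (k,m\ge 1,\ \gcd(k,d)=1,\ \phi(d)\mid m).$$

Marciniak and Sehgal \cite{MS} found a free pair of bicyclic units whenever $G$ has a non-normal subgroup. Free pairs
of Bass cyclic units were found by Ferraz \cite{F} for Hamiltonian groups which are not $2$-groups, and by
Gon\c{c}alves and Passman \cite{GP} for non-abelian groups of order prime to $6$. Mixed pairs were considered by
Gon\c{c}alves and del R\'{\i}o \cite[Theorem 1.3]{GR08}. For $G$ non-abelian of order prime to $6$, they obtained a
Bass cyclic unit $u$ and a bicyclic unit $\beta$ such that $(u,\beta^t)$ is a free pair for all sufficiently large
$t$. They also treated $A_n$ and $S_n$, and asked whether some $(u,\beta^t)$ is a free pair for every non-Hamiltonian
group with an element of order dividing neither $4$ nor $6$ \cite[Question 7.1]{GR08}.

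Later work concentrated on a prescribed Bass cyclic unit $u$, based on an element of prime order and of infinite order
modulo the centre. If $G$ is solvable, then $(u^n,v^n)$ is a free pair for some $n$ and some $v$ which is either
bicyclic or Bass cyclic \cite{GR11}. Gon\c{c}alves, Guralnick and del R\'{\i}o \cite{GGR} reduced the same statement
for arbitrary $G$ to the groups $\PSL_2(q)$, and proved it for several families of these. As observed in \cite{GGR},
every Bass cyclic unit of a dihedral group has a central power, so the question above must have exceptions. More
recently, Janssens, Temmerman and Thilmany \cite{JTT} have obtained ping-pong partners for torsion units inside the
group generated by the bicyclic units.

We solve the existence problem for mixed pairs for all finite groups, and we show that one can always take $t=1$. An
element of finite order, in particular a root of unity, is called \emph{large} if its order divides neither $4$ nor
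$6$, and \emph{small} otherwise. A finite group of matrices is \emph{fixed point free} if only its identity has the
eigenvalue $1$. We write $a^g=g\inv ag$, and say that $g$ \emph{inverts} $A$ if $a^g=a\inv$ for every $a\in A$.

\begin{theorem}\label{Main}
The following conditions are equivalent for a finite group $G$.
\begin{enumerate}
\item[\rm(1)] $\Z G$ has a Bass cyclic unit $u$ and a bicyclic unit $\beta$ such that $(u,\beta)$ is a free pair.
\item[\rm(2)] $\Z G$ has a Bass cyclic unit $u$ and a bicyclic unit $\beta$ such that $u^s\beta\ne\beta u^s$ for all
$s\ge1$.
\item[\rm(3)] $G$ has an irreducible complex representation whose image contains a large element and is neither
dihedral nor fixed point free.
\item[\rm(4)] $G$ has a large element and is of none of the following types, where $E$ is an elementary abelian
$2$-group, possibly trivial, and $B\neq1$ is an abelian group of odd order.
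 \begin{enumerate}
 \item[\rm I.] $G$ is abelian.
 \item[\rm II.] $G$ is Hamiltonian, $G=Q_8\times E\times B$.
 \item[\rm III.] $G$ is non-abelian and has an abelian subgroup $A$ of index $2$ which is inverted by the elements of
 $G\setminus A$.
 \item[\rm IV.] $G=(B\rtimes\GEN g)\times E$, where $g$ has order $2^n\ge 8$ and inverts $B$.
 \item[\rm V.] $G=(B\rtimes Q_{16})\times E$, where $B$ has exponent $3$, a subgroup $Q_8$ of $Q_{16}$ centralizes $B$,
 and the remaining elements of $Q_{16}$ invert $B$.
 \end{enumerate}
\end{enumerate}
\end{theorem}

Condition (1) implies that $(u,\beta^t)$ is a free pair for every $t\ne0$. By (2), allowing powers produces no further
groups. In particular we have the following.

\begin{corollary}
If $G$ is non-solvable, or if $G$ is non-abelian of odd order and its exponent is not $3$, then $\Z G$ has a free pair
formed by a Bass cyclic unit and a bicyclic unit.
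\end{corollary}

Section~\ref{SCrit} contains a freeness criterion. It refines the ping-pong theorem of \cite{GP}, and uses the idea of
\cite{GR08,GGR} of choosing $\beta-1$ of rank one and passing to a quotient space. What we add is that any non-zero
spectral coefficient suffices, that the rank may be one over the quaternions, and that an arithmetic condition removes
the exponent $t$. In Section~\ref{SAppl} we apply the criterion to some families of groups. In Sections~\ref{SBad}
and~\ref{SProof} we classify the groups which involve none of them, using the dihedralizers of \cite{GR11,GGR}. We
need Thompson's list of minimal simple groups, but not the classification of finite simple groups.

\section{A freeness criterion}\label{SCrit}

We call $G$ \emph{good} if it satisfies condition (1) of Theorem~\ref{Main}, and \emph{bad} otherwise.

For a root of unity $\zeta\ne1$ put $f_k(\zeta)=|1-\zeta^k|/|1-\zeta|$, and put $f_k(1)=1$. Let $a$ have order $d$. We
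say that $u=u_{k,m}(a)$ is \emph{positive} if $2d\mid m$. Since $u^s=u_{k,ms}(a)$, every Bass cyclic unit has a power
which is a positive Bass cyclic unit. The square of $(1-\zeta^k)/(1-\zeta)$ is $\zeta^{k-1}f_k(\zeta)^2$. Hence, in any
complex representation,
\begin{equation}\label{Eigen}
\mbox{a positive unit $u_{k,m}(a)$ acts on the $\zeta$-eigenspace of $a$ as $f_k(\zeta)^m$.}
\end{equation}
Note that $f_k(\zeta\inv)=f_k(\zeta)$, and that $f_k(\zeta)=1$ if $\zeta$ is a small $d$-th root of unity. Thus the
involution of $\Z G$ extending $g\mapsto g\inv$ fixes the positive Bass cyclic units. It maps $\beta_{x,h}$ to
$\gamma_{x\inv,h\inv}$, so the type of the bicyclic unit in Theorem~\ref{Main}(1) can be prescribed.

\begin{lemma}\label{Section}
Subgroups and quotients of bad groups are bad.
\end{lemma}

\begin{proof}
This is clear for subgroups. Let $(u_{k,m}(\bar a),\beta_{\bar x,\bar h})$ be a free pair for a quotient of $G$, and
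choose preimages $a,x,h\in G$. Choose $k'$ prime to $|a|$ with $k'\equiv k \bmod |\bar a|$, and let
$m'=2|a|\phi(|a|)m$. By (\ref{Eigen}), $u_{k',m'}(a)$ maps to $u_{k,m}(\bar a)^{m'/m}$. Also $\beta_{x,h}$ maps to
$\beta_{\bar x,\bar h}^{\,|h|/|\bar h|}$. So these two units of $\Z G$ form a free pair.
\end{proof}

We use Lemma~\ref{Section} without further mention.

\begin{lemma}\label{Separate}
Let $\zeta$ and $\xi$ be $d$-th roots of unity, with $\zeta$ large and $\xi\ne\zeta^{\pm1}$. Then
$f_k(\zeta)\ne f_k(\xi)$ for some $k$ prime to $d$.
\end{lemma}

\begin{proof}
Suppose not. As $|1-\zeta|^2$ is irrational, $f_k(\zeta)\ne1$ for some $k$, and so $\xi$ is large. The number
$r=|1-\zeta|^2/|1-\xi|^2$ is fixed by all Galois automorphisms, hence rational. Let $v$ be a $p$-adic valuation with
$v(p)=1$. For a large root of unity $\eta$ one has $v(1-\eta)=0$ unless $\eta$ has order $p^e$, and then
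$v(1-\eta)=1/\phi(p^e)\le1/4$. Thus $|v(r)|\le1/2$ for every $p$. Therefore $r=1$ and $\xi=\zeta^{\pm1}$, a
contradiction.
\end{proof}

\begin{proposition}\label{PingPong}
Let $S$ and $\tau$ be endomorphisms of a finite dimensional complex vector space $V$. Assume that $\tau^2=0$ and that
$S=\sum_i\lambda_iP_i$ is diagonalizable, with distinct eigenvalues $\lambda_i>0$ and spectral projections $P_i$. Let
$C_i$ be the restriction of $\tau P_i$ to $W=\tau V$. Suppose that
\begin{enumerate}
\item[\rm(a)] each $C_i$ is zero or invertible, and some $C_i$ is not zero;
\item[\rm(b)] $1+tC_i$ is invertible for all $i$ and all $t\in\Z$.
\end{enumerate}
Then $(S^s,1+\tau)$ is a free pair for all sufficiently large $s$.
\end{proposition}

\begin{proof}
Let $I=\{i:C_i\ne0\}$. As $\sum_iC_i=0$, we have $|I|\ge2$. The space $U=\sum_iP_iW$ contains $W$, so it is invariant
under $S$ and $\tau$. The map $U\to W^I$, $v\mapsto(\tau P_iv)_{i\in I}$, is onto by (a). Moreover $\tau P_iv=0$ for
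$v\in U$ and $i\notin I$. It follows that $S$ and $T=1+\tau$ act on the quotient $W^I$ of $U$, by
$$(Sy)_i=\lambda_iy_i,\qquad (T^ty)_i=y_i+tC_i\sum_{j\in I}y_j .$$

Fix a norm on $W$ and put $\|y\|=\sum_i|y_i|$. The maps $C_i$ and $t\inv+C_i$, with $i\in I$ and $0\ne t\in\Z$, form a
compact set of invertible maps. So there is $\kappa>0$ such that $|Cw|\ge\kappa|w|$ for each $C$ in this set and each
$w\in W$. Choose $M\ge\kappa$ with $\|T^ty\|\le M|t|\,\|y\|$ for all $y$ and $t\ne0$, and let
$\varepsilon=\kappa/(4M)$. Denote by $+$ and $-$ the indices in $I$ with the greatest and the least $\lambda_i$. The
sets
\begin{align*}
\Omega&=\{y: |y_+|>(1-\varepsilon)\|y\| \mbox{ or } |y_-|>(1-\varepsilon)\|y\|\},\\
\Omega'&=\{y\ne0:|y_+|\ge\varepsilon\|y\|\mbox{ and }|y_-|\ge\varepsilon\|y\|\}
\end{align*}
are non-empty and disjoint, and $S^j\Omega'\subseteq\Omega$ whenever $|j|$ is large enough. Let $y\in\Omega$ and
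$t\ne0$. Separating the dominant coordinate of $y$ from the others, we see that every coordinate of $T^ty$ has norm at
least
$$\left(\tfrac34\kappa-M\varepsilon\right)|t|\,\|y\|=\tfrac12\kappa|t|\,\|y\|\ge\varepsilon\|T^ty\|.$$
Thus $T^t\Omega\subseteq\Omega'$ for all $t\neq0$, and the ping-pong lemma applies.
\end{proof}

All our representations are unitary, and $V$ denotes the representation space. A representation $\rho$ is
\emph{quaternionic} if it commutes with an antilinear map $J$ such that $J^2=-1$. We say that $h\in G$ is \emph{thin}
for $\rho$ if the fixed space $F$ of $\rho(h)$ has dimension $1$, or if $\rho$ is quaternionic and $\dim F=2$. In the
second case $F$ has no non-zero proper $J$-invariant subspace.

If $u$ is a positive Bass cyclic unit, then $S=\rho(u)$ is positive definite Hermitian by (\ref{Eigen}). Its spectral
projections $P_i$ are real polynomials in $S$, so they commute with $J$ in the quaternionic case. In particular, for
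$h$ thin,
\begin{equation}\label{Scalar}
\mbox{if $SF\subseteq F$, then $S$ is scalar on $F$.}
\end{equation}
We write $\tau_x=\rho((1-h)x\widehat h)=\rho((1-h)(x-1)\widehat h)$.

\begin{proposition}\label{Crit}
Let $\rho$ be an irreducible representation of $G$, let $h$ be thin with fixed space $F$, and let $u$ be a positive Bass
cyclic unit such that $S=\rho(u)$ does not preserve $F$. Let $X$ be a subset of $G$ such that $\rho(X)F$ spans $V$, and
assume that
\begin{equation}\label{Trace}
t\tr(P_i\tau_x)\ne\dim F\quad\mbox{for all $i$, all $x\in X$ and all $t\in\Z$.}
\end{equation}
Then $(u^s,\beta_{x,h})$ is a free pair for some $x\in X$ and all sufficiently large $s$. In particular $G$ is good.
\end{proposition}

\begin{proof}
Let $e=\rho(\widehat h)/|h|$ be the orthogonal projection onto $F$. Some $P_i$ does not preserve $F$. Being Hermitian,
it does not preserve $F^\perp=\rho(1-h)V$ either, so $eP_i\rho(1-h)\ne0$. Since $\rho(X)F$ spans $V$, there is
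$x\in X$ such that $\tau=\tau_x$ satisfies $eP_i\tau\ne0$. Now $\tau=\tau e$ is non-zero on $F$, and therefore
injective on $F$ because $h$ is thin. Hence $\tau P_i\tau\ne0$, that is, $C_i\ne0$.

The space $W=\tau F$ is a line, or a plane on which the $C_j$ commute with $J$. In both cases each of the maps $C_j$ and
$1+tC_j$ is zero or invertible. As $\tr C_j=\tr(P_j\tau)$, condition (\ref{Trace}) excludes $1+tC_j=0$. So
Proposition~\ref{PingPong} applies.
\end{proof}

Condition (\ref{Trace}) often follows from a congruence.

\begin{corollary}\label{Cong}
Let $\rho$ be irreducible, let $h$ be thin with fixed space $F$, and let $u$ be a positive Bass cyclic unit based on $a$
such that $\rho(u)$ does not preserve $F$. Let $P$ be a normal $p$-subgroup of $G$ such that $h\in P$ or
$G=P\GEN hZ(G)$. If $\rho(a)^n$ is scalar and $p\nmid n\dim F$, then $G$ is good.
\end{corollary}

\begin{proof}
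Take $X=G$ if $h\in P$, and $X=P$ otherwise. Then $\rho(X)F$ spans $V$, and for $x\in X$ the element
$(1-h)(x-1)\widehat h$ lies in the kernel of $\Z G\to\Z[G/P]$. Let $\mathfrak p$ be a prime over $p$ in the ring of
algebraic integers. The character of $\rho$ is constant modulo $\mathfrak p$ on the cosets of $P$, because $P$ acts
trivially on every simple module in characteristic $p$. Each $P_i$ is a sum of projections
$\frac1n\sum_{j=0}^{n-1}\zeta^{-j}\rho(a)^j$, with $\zeta$ an eigenvalue of $\rho(a)$. Hence
$n\tr(P_i\tau_x)\in\mathfrak p$. Since $n\dim F\notin\mathfrak p$, condition (\ref{Trace}) holds.
\end{proof}

\section{Applications of the criterion}\label{SAppl}

\begin{lemma}\label{Abelian}
Let $\pi,\pi':A\to A_1$ be homomorphisms of abelian groups, with $A$ finite, and assume that
$L=\{a\in A:\pi(a)\mbox{ is large}\}$ is not empty. Then $L$ generates $A$. If $\pi'(a)\in\{\pi(a),\pi(a)\inv\}$ for
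every $a\in L$, then $\pi'$ is either $\pi$ or its pointwise inverse.
\end{lemma}

\begin{proof}
Let $a\in L$ and $b\in A$. Choosing $i$ congruent to $0$ or $1$ modulo the order of each Sylow subgroup of $A$, we can
make the order of $\pi(a^ib)$ a multiple of that of $\pi(a)$. Then $a^ib\in L$, so $b\in\GEN L$.

It remains to exclude the existence of $a,b\in L$ with $\pi'(a)=\pi(a)=\alpha$ and $\pi'(b)\inv=\pi(b)=\delta$. In that
situation, if $\alpha^i\delta^j$ is large then $\alpha^{2i}=1$ or $\delta^{2j}=1$. So $\alpha^i\delta^j$ is small for
$i,j\in\{\pm1,\pm2\}$. Small elements have order dividing $12$, and hence $\alpha$ and $\delta$ have order $12$. But then
one of $\alpha^2\delta$ and $\alpha^{-2}\delta$ has order $12$, a contradiction.
\end{proof}

\begin{proposition}\label{Split}
Let $G=A\rtimes\GEN h$, where $A$ is abelian with a large element and $h$ has prime power order. If $h$ neither
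centralizes nor inverts $A$, then $G$ is good.
\end{proposition}

\begin{proof}
For a linear character $\chi$ of $A$ put $\chi_j(b)=\chi(b^{h^j})$. By Lemma~\ref{Abelian}, applied to the dual group,
there is $\chi$ of large order with $\chi_1\ne\chi^{\pm1}$. By the same lemma there is $a\in A$ with $\chi(a)$ large and
$\chi_1(a)\ne\chi(a)^{\pm1}$. Let $n$ be the number of distinct $\chi_j$. Then
$$\rho(b)e_j=\chi_j(b)e_j\quad(b\in A),\qquad \rho(h)e_j=e_{j+1}\qquad(j\in\Z/n\Z)$$
defines an irreducible representation, and $h$ is thin with $F=\C\sum_je_j$. By Lemma~\ref{Separate}, some positive
Bass cyclic unit based on $a$ has a non-scalar image $S$. As $S$ is diagonal, it does not preserve $F$.

Since $n$ is a prime power, the $n$ characters $\chi_j$ remain distinct on some Sylow subgroup $X$ of $A$. Then
$\rho(X)$ spans the diagonal matrices, and $\rho(X)F$ spans $V$. Let $\zeta$ be a primitive $|X|$-th root of unity. For
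$x\in X$ the entries of $\tau_x=\rho(1-h)\rho(x-1)\rho(\widehat h)$ lie in the proper ideal $(1-\zeta)$ of $\Z[\zeta]$.
The entries of the $P_i$ are $0$ and $1$. Thus (\ref{Trace}) holds.
\end{proof}

\begin{proposition}\label{Frob}
Let $G=P\rtimes\GEN a$, where $P$ is an elementary abelian $p$-group on which $a$ acts irreducibly, as an automorphism
of order $n\ge3$. If $a$ is large or $p\ge5$, then $G$ is good.
\end{proposition}

\begin{proof}
Note that $p\nmid n$ and that $G/\GEN{a^n}$ is a Frobenius group. Let $\chi\neq1$ be a linear character of $P$ and let
$\theta$ be a faithful linear character of $\GEN{a^n}$. The representation $\rho$ induced from $\chi\times\theta$ is
irreducible of degree $n$. In it $P$ is diagonal and $a$ permutes the coordinate lines cyclically. The eigenvalues of
$\rho(a)$ are the $n$-th roots of $\theta(a^n)$, and one of them has order $|a|$. Since $n\ge3$, if $a$ is large then
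Lemma~\ref{Separate} gives a positive Bass cyclic unit based on $a$ with non-scalar image $S$.

Assume first that $a$ is large and $\GEN a=\GEN b\times\GEN{a^n}$ for some $b$. The fixed space of $\rho(b)$ is spanned
by a vector $w$ with coordinates of modulus $1$. The vectors $\rho(y)w$, with $y\in P$, span $V$. None of them is
orthogonal to $w$, because a sum of $n$ roots of unity of order dividing $p$ cannot vanish. As $S$ is Hermitian and
non-scalar, some $\rho(y)w$ is not an eigenvector of $S$. Corollary~\ref{Cong} applies with $h=yby\inv$.

Applied to $G/\GEN{a^n}$, this settles the case $n\notin\{3,4,6\}$. Let $n\in\{3,4,6\}$. If $p\ge5$, then
Proposition~\ref{Split} applies to a section $P\rtimes C_3$ or $P\rtimes C_4$. We are left with $a$ large, $|P|=p^2$ and
$(p,n)=(2,3)$ or $(3,4)$.

If $(p,n)=(3,4)$, we pass to a quotient in which $|a|=4r$ with $r$ prime. The case of odd $r$ has been treated, so let
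$|a|=8$. Then $\rho$ is induced from a representation of $P\GEN{a^2}$ with image in $\SU(2)$, and hence is quaternionic.

In both remaining cases let $h$ generate $\ker\chi$. Its fixed space $F$ is one coordinate line if $p=2$, and the sum of
two if $p=3$. So $h$ is thin. The spaces $\rho(a)^jF$ span $V$ and $S$ commutes with $\rho(a)$. By (\ref{Scalar}), $S$
does not preserve $F$, and Corollary~\ref{Cong} applies.
\end{proof}

\begin{proposition}\label{Sporadic}
The following groups are good.
\begin{enumerate}
\item[\rm(1)] $K\times C_3$, where $K$ is the non-abelian group $C_3\rtimes C_4$ or $\SL_2(3)$.
\item[\rm(2)] The binary octahedral group.
\item[\rm(3)] $A_5$.
\item[\rm(4)] $G=P\GEN a$, where $(p,n)=(2,3)$ or $(3,4)$, $P$ is a non-abelian normal subgroup of order $p^3$, $a$ has
order $12$ and acts irreducibly on $P/P'$, and $P'\le\GEN{a^n}\le Z(G)$.
\end{enumerate}
\end{proposition}

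\begin{proof}
(1) Embed $K$ in $\SU(2)$. All the traces are integers. Let a generator $c$ of $C_3$ act as a primitive cube root of
unity $\omega$. Take non-commuting $g,b\in K$ of orders $3$ and $4$. Then $h=gc$ is thin, and $a=bc$ has eigenvalues
$\pm\sqrt{-1}\,\omega$. By Lemma~\ref{Separate}, some positive Bass cyclic unit based on $a$ has spectral projections
$P_\pm=\frac12(1\pm\sqrt{-1}\rho(b))$. It does not preserve $F$, because $gb\ne bg$. For $x\in G$ we have
$\tr\tau_x=0$, so $\tr(P_\pm\tau_x)\in\sqrt{-1}\,\Q(\omega)$. This set contains no non-zero rational number, and
Proposition~\ref{Crit} applies with $X=G$.

(2) Let $\rho$ be the third symmetric power of the inclusion $G\le\SU(2)$. It is quaternionic. Its character is $\pm4$
on the centre, $\pm1$ on the sixteen elements of order $3$ or $6$, and $0$ elsewhere, so it is irreducible and rational
valued. If $a$ has order $8$, then $S=\rho(u_{3,16}(a))$ has eigenvalues $(\sqrt2\pm1)^{16}$ and spectral projections
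$P_\pm=\frac12(1\pm\rho(a+a\inv)/\sqrt2)$. Hence $\tr(P_\pm\tau_x)\in\sqrt2\,\Q$ for all $h$ and $x$, and
(\ref{Trace}) holds with $X=G$.

The elements of order $3$ are thin. The fixed planes of the four Sylow $3$-subgroups span $V=\C^4$ and cannot be pairwise
orthogonal. Since $G$ permutes these subgroups $2$-transitively, no two of the planes are orthogonal. If $S$ preserved
all of them, it would be scalar by (\ref{Scalar}). So Proposition~\ref{Crit} applies to some $h$ of order $3$.

(3) View $A_5$ as the rotation group of the icosahedron whose vertices are the cyclic permutations of
$(\pm1,\pm\eta,0)$, where $\eta=(1+\sqrt5)/2$. It contains $h=\diag(1,-1,-1)$ and the cyclic permutation $x$ with
$xe_1=e_2$. Then $\tau_x$ is $4$ times the matrix unit $E_{21}$. Let $a$ be a rotation of order $5$ about $(1,\eta,0)$.
The image of $u_{2,20}(a)$ has two eigenspaces, this axis and its orthogonal plane. The corresponding $C_i$ are the
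scalars $\pm4\eta/(1+\eta^2)=\pm4/\sqrt5$, and Proposition~\ref{PingPong} applies.

(4) The normal $p$-subgroup $R=P\GEN{a^n}$ has cyclic centre $\GEN{a^n}$ of index $p^2$. A faithful irreducible
representation of $R$ has degree $p$ and is determined by its central character. So it is $G$-invariant, and it extends
to a representation $\rho$ of $G$ because $G/R$ is cyclic. As $a$ acts on $R$ with order $n$, the matrix $\rho(a)$ is
non-scalar of order $12$. Its eigenvalues have the same $n$-th power, which has order $12/n>2$. Hence one of them is
large and no two are mutually inverse. Lemma~\ref{Separate} gives a positive Bass cyclic unit based on $a$ with
non-scalar image $S$.

The group $R$ has a non-central element $h$ of order $p$, and $G=\GEN{a,h}$. So $S$ does not commute with $\rho(h)$. The
eigenvalues of $\rho(h)$ are the $p$ distinct $p$-th roots of unity, and each eigenline is the fixed space of some $hz$
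with $z\in P'$. One of these lines is not preserved by $S$, and Corollary~\ref{Cong} applies to the subgroup $R$.
\end{proof}

\begin{corollary}\label{Solvable}
Bad groups are solvable.
\end{corollary}

\begin{proof}
A non-solvable group has a minimal simple group as a section. By \cite[Corollary 1]{T}, every minimal simple group is
among $A_5$, $\PSL_3(3)$, $\Sz(2^r)$, $\PSL_2(2^r)$ and $\PSL_2(3^r)$ with $r$ an odd prime, and $\PSL_2(r)$ with
$r\ge7$ prime. We know that $A_5$ is good. The group $\PSL_3(3)$ contains a Frobenius group $C_{13}\rtimes C_3$, and
$\Sz(2^r)$ contains a Frobenius group $C_5\rtimes C_4$. These subgroups, and the Borel subgroups of the remaining
groups, are good by Proposition~\ref{Frob}.
\end{proof}

\section{Bad groups}\label{SBad}

Following \cite{GR11,GGR}, the \emph{dihedralizer} of $a\in G$ is the subgroup $D_G(a)=\{g\in G:a^g=a^{\pm1}\}$. In a
group of type III the elements outside $A$ have order dividing $4$, and the centre is an elementary abelian $2$-group.
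In particular every large element $a$ of such a group lies in $A$ and has $D_G(a)=G$.

\begin{lemma}\label{Dihedral}
\begin{enumerate}
\item[\rm(1)] If $a$ and $b$ are large, $a\in D_G(b)$ and $b\in D_G(a)$, then $ab=ba$.
\item[\rm(2)] If $G$ has a large element and $D_G(a)=G$ for every large $a$, then $G$ is of type {\rm I} or {\rm III}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise each inverts the other, so $a^{-2}=a\inv b\inv ab=b^2$. Then $b$ both inverts and centralizes $a^2$, and
$a^4=1$.

(2) By (1), the large elements generate an abelian subgroup $A$. If $g$ centralizes a large element $a$, then
$\GEN{a,g}\le A$ by Lemma~\ref{Abelian}. So $A=C_G(a)$ has index at most $2$, and each $g\notin A$ inverts all the large
elements.
\end{proof}

\begin{lemma}\label{Index}
Let $G$ be a non-abelian bad group with a large element and with an abelian normal subgroup $A$ of prime index $\ell$.
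Then $\ell=2$. Write $A=A_2\times B$, with $A_2$ a $2$-group and $|B|$ odd, and let $g\notin A$ be a $2$-element. If
$B=1$, then $G$ is of type {\rm III}. If $B\ne1$, then one of the following holds.
\begin{enumerate}
\item[\rm(a)] $G$ is of type {\rm II}, and $g$ inverts $A_2$ and centralizes $B$.
\item[\rm(b)] $G$ is of type {\rm III}, and $g$ inverts $A$.
\item[\rm(c)] $G$ is of type {\rm IV}, $|g|\ge8$, and $g$ inverts $B$ and centralizes $A_2=\GEN{g^2}\times E$, with $E$
elementary abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A_\ell\times B$, with $A_\ell$ the Sylow $\ell$-subgroup. Take an $\ell$-element $g\notin A$ and put
$T=A_\ell\GEN g$. Then $G=B\rtimes T$ and $B=B_0\times B_1$, where $B_0=C_B(g)$ and $B_1=[B,g]$.

\medskip
\emph{Case 1: $B_1=1$.} Here $G=B\times T$ and $T$ is non-abelian. Let $K$ be the image of $T$ under a non-linear
irreducible representation, necessarily of degree $\ell$, and assume that $B\times K$ has a large element. We claim that
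$K$ has no normal subgroup $U\cong C_\ell\times C_\ell$.

Otherwise $U=\GEN z\times\GEN h$, with $z$ scalar and $h$ non-central, and $C=C_K(h)$ has index $\ell$ in $K$. Since $h$
is conjugate to $zh$, it has $\ell$ distinct eigenvalues, so $C$ is abelian. If a large element $a$ of $B\times K$ lies
outside $B\times C$, then $\GEN{a,z}\rtimes\GEN h$ is good by Proposition~\ref{Split}; indeed, if $h$ inverted
$\GEN{a,z}$, then $z^2=1$ and $a^2=z$. So all the large elements lie in $B\times C$. Take $x\in K\setminus C$. As $x$ is
small, either $x^\ell=1$, or $\ell=2$ and $x^2$ is a central involution. In the latter case $x^2=z$ and $(xh)^2=1$. Thus
we may assume that $x^\ell=1$. Since $x$ neither centralizes nor inverts $U$, Proposition~\ref{Split} shows that
$(B\times C)\rtimes\GEN x$ is good. This proves the claim.

A non-cyclic $\ell$-group with no normal subgroup $C_\ell\times C_\ell$ is a dihedral, semidihedral or generalized
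quaternion $2$-group \cite[Theorem 5.4.10]{G}. Semidihedral groups are good by Proposition~\ref{Split}, so $K$ is
dihedral or generalized quaternion. The kernels of the non-linear irreducible representations of a non-abelian group
intersect trivially. Hence some $K$ has the same exponent as $T$, and for this $K$ the group $B\times K$ does have a
large element. Therefore $\ell=2$.

If $B\ne1$, then the claim applies to every $K$, because $K$ has an element of order $4$. In particular $D_8$ is not a
quotient of $T$, and so every $K$ is $Q_8$. Thus all the irreducible images of $T$ are fixed point free. For $h\in T$,
each irreducible representation then annihilates $1-h$ or $\widehat h$. So $\beta_{x,h}=1$ for all $x,h\in T$, which
means that every subgroup of $T$ is normal. Hence $T=Q_8\times E$ and (a) holds.

If $B=1$, let $a$ be large and let $z$ be the involution of $\GEN a$. If $\rho$ is non-linear irreducible and
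$\rho(z)\ne1$, then $\rho(a)$ is large and $\rho(G)$ is dihedral or generalized quaternion. So $\rho(z)$ and
$\rho(a+a\inv)$ are scalar. It follows that $(1-z)(a+a\inv)$ is central in $\C G$. Its coefficients are positive exactly
at $a$ and $a\inv$, and hence $D_G(a)=G$. By Lemma~\ref{Dihedral}, $G$ is of type III.

\medskip
\emph{Case 2: $B_1\ne1$ and $\ell$ is odd.} Each $a\notin A$ acts on $B_1$ with order $\ell$ and without non-trivial fixed
points. Proposition~\ref{Frob}, applied to a minimal $a$-invariant subgroup of $B_1$, shows that $a$ is small. So $g$ has
order $3$ and $A$ has a large element. This contradicts Proposition~\ref{Split}.

\medskip
\emph{Case 3: $B_1\ne1$ and $\ell=2$.} Every $x\in T\setminus A$ inverts $B_1$ and has central square.
Proposition~\ref{Split}, applied to $G/\GEN{x^2}$, gives:
\begin{equation}\label{Alt}
\mbox{either $x$ inverts $A/\GEN{x^2}$, or $A/\GEN{x^2}$ has exponent dividing $6$.}
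\end{equation}
Suppose that $B_0\ne1$. Then the second alternative always holds. So $B$ has exponent $3$, and $T$ must have an element
of order $4$. If $g^2=1$, this element is not in $A$, by (\ref{Alt}). In any case some $x\in T\setminus A$ has order at
least $4$. Then $B\GEN x$ has a section $C_3\times(C_3\rtimes C_4)$, contrary to Proposition~\ref{Sporadic}(1). Hence $g$
inverts $B$. If $g$ inverts $A_2$ then (b) holds, so assume that it does not.

Suppose that $T$ has exponent at most $4$. Then the elements outside $A$ are small, so $A$ has a large element. By
(\ref{Alt}), $T\setminus A$ contains no involution. The squares of the elements of $T\setminus A$ form the coset $g^2N$
of the subgroup $N=\{bb^g:b\in A_2\}\ne1$, and $1\notin g^2N$. So each such square $x^2$ is an involution outside $N$,
and $N\not\le\GEN{x^2}$. Thus the second alternative of (\ref{Alt}) holds for all $x$. Since $x^2$ takes at least two
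values, $A$ has exponent dividing $6$, a contradiction.

So $T$ has a large element $a$. If $T$ were non-abelian, it would be of type III by Case~1. Its inverted subgroup would
be $C_T(a^2)$, which contains $A_2$, contrary to our assumption. So $T$ is abelian, and by (\ref{Alt}) the group
$T/\GEN x\cong A_2/\GEN{x^2}$ is elementary abelian for every $x\in T\setminus A$. In particular no such $x$ is an
involution. The set $T\setminus A$ generates $T$, so it contains an element $x$ of maximal order. Then
$T=\GEN x\times E$, with $E$ elementary abelian and contained in $A$. Hence $T=\GEN g\times E$, and (c) holds.
\end{proof}

\begin{lemma}\label{Squares}
If $G$ is bad and $A$ is an abelian normal subgroup containing a large element, then $g^2$ centralizes $A$ for every
$g\in G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Index}, no element induces on $A$ an automorphism of odd prime order. Suppose that a $2$-element $g$
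induces one of order $4$. By Proposition~\ref{Split} we have $g^4\ne1$, so $g$ is large. Write $A=A_2\times B$ as before.
If $[B,g^2]\ne1$, then a minimal $g$-invariant subgroup of $[B,g^2]$ contradicts Proposition~\ref{Frob}. So $g^2$ does not
centralize $A_2$. In the $2$-group $T=A_2\GEN g$, the proper subgroup $C_T(g)=C_{A_2}(g)\GEN g$ is abelian. It has index
$2$ in a subgroup $T_0$, which is non-abelian and hence of type III by Lemma~\ref{Index}. So some element of $T_0$
inverts $g$. Then $g^2\in T'\le A$, a contradiction.
\end{proof}

\begin{lemma}\label{Critical}
Let $G$ be bad and let $a\in G$ be large with $D_G(a)\ne G$. Then $a$ lies in a subgroup $H$ of type {\rm II} or {\rm IV}
such that $D_H(a)\ne H$.
\end{lemma}

\begin{proof}
Take $H$ minimal subject to $a\in H$ and $D_H(a)\ne H$. Then $H$ is not of type I or III. By Lemma~\ref{Index}, it is
enough to find an abelian subgroup of index $2$ in $H$. The subgroup $D=D_H(a)$ is the only maximal subgroup of $H$
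containing $a$. Let $N$ be its core.

If $a\in N$, then the conjugates of $a$ generate an abelian subgroup $A$, by Lemma~\ref{Dihedral}(1). For $g\notin D$ we
have $H=A\GEN g$, and $A\GEN{g^2}$ is abelian by Lemma~\ref{Squares}. So assume that $a\notin N$. Then $H=\GEN{a,b}$ for
some conjugate $b$ of $a$ in $H$.

Suppose that an element of $N$ inverts $a$. Then $a^2,b^2\in N\le D_H(a)\cap D_H(b)$. Thus $a^4$ is central, and since it
is inverted, $|a|=8$. Now $a^2$ is not central, so it inverts $b$. Likewise $b^2$ inverts $a$. It follows that
$Q=\GEN{a^2,b^2}\cong Q_8$ is normal in $H$, and that $a$ and $b$ induce different transpositions on its three subgroups
of order $4$. Hence $H/C_H(Q)\cong S_4$. The group $H/Q$ is generated by two conjugate involutions, so it is dihedral of
twice odd order. Therefore $\GEN{a,b^2}\cong Q_{16}$ is a Sylow $2$-subgroup of $H$, and $C_H(Q)=Z(Q)\times O$ with $|O|$
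odd. Then $H/O$ is a double cover of $S_4$ with quaternion Sylow $2$-subgroups, that is, the binary octahedral group. This
contradicts Proposition~\ref{Sporadic}(2).

So $N$ centralizes $a$, hence also $b$, and $N\le Z(H)$. By Corollary~\ref{Solvable}, a minimal normal subgroup $L/N$ of
$H/N$ is an elementary abelian $p$-group. We have $H=L\GEN a$ and $L\cap D=N$. Thus $D/N=\GEN{aN}$ acts faithfully and
irreducibly on $L/N$, and its order $n\geq2$ is prime to $p$. If $n=2$, then $L/N$ is cyclic and $L$ is abelian of index
$2$, as required.

Suppose that $n\ge3$. The group $L$ is nilpotent; put $P=[O_p(L),a]$. Then $PN=L$, so $H=P\GEN a$. By coprime action $a$
has no non-trivial fixed points on $P/P'$. Hence $P\cap N=P'$ and $H/P'=(P/P')\rtimes\GEN{aP'}$, with $P/P'\cong L/N$. By
Proposition~\ref{Frob}, $aP'$ is small and $p\le3$. So $(p,n)=(2,3)$ or $(3,4)$, and $|P/P'|=p^2$. As $P'$ is central,
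$|P'|\le p$. Since $a$ is large, this forces $|P'|=p$, $|a|=12$ and $P'\le\GEN{a^n}$, contrary to
Proposition~\ref{Sporadic}(4).
\end{proof}

Groups of types II and IV are not $2$-groups, and in them the dihedralizer of an element of odd order is the whole group.
So Lemmas~\ref{Dihedral} and~\ref{Critical} yield the following.

\begin{corollary}\label{Local}
Let $G$ be a bad group with a large element.
\begin{enumerate}
\item[\rm(1)] $D_G(a)=G$ for every large element $a$ of odd order.
\item[\rm(2)] If $G$ is not of type {\rm I} or {\rm III}, then it has a subgroup of type {\rm II} or {\rm IV}. In
particular it is not a $2$-group.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem~\ref{Main}}\label{SProof}

The implication (1) $\Rightarrow$ (2) is clear.

\medskip
(2) $\Rightarrow$ (3). Assume that (3) fails. Let $u$ be a positive Bass cyclic unit based on $a$, let $\beta$ be
$\beta_{x,h}$ or $\gamma_{x,h}$, and let $\rho$ be irreducible. If $\rho(G)$ is fixed point free, then $\rho(h)=1$ or
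$\rho(\widehat h)=0$, so $\rho(\beta)=1$. If $\rho(a)$ is small, then $\rho(u)=1$ by (\ref{Eigen}). In the remaining case
$\rho(G)$ is dihedral and $\rho(a)$ has eigenvalues $\zeta^{\pm1}$, so $\rho(u)$ is scalar. Hence $u\beta=\beta u$, and (2)
fails.

\medskip
(3) $\Rightarrow$ (4). A group satisfying (3) has a large element. Let $G$ be of one of the types I--V, and let $\rho$ be
irreducible. We show that $\rho$ is not as in (3). Note that $\rho(G)$ is fixed point free as soon as no element of prime
order has the eigenvalue $1$. In types I and II these elements are scalar. For the other types we may assume that $\rho$
is not linear.

In type III, $\rho(A)$ is a cyclic group of matrices $\diag(\zeta,\zeta\inv)$, and for $g\notin A$ the matrix $\rho(g)$ is
antidiagonal with square $\pm1$. So $\rho(G)$ is dihedral, or it lies in $\SL_2(\C)$ and is fixed point free.

In type IV, $\rho(B\times E)$ consists of matrices $\diag(\zeta,\zeta\inv)$ and $\rho(g)^2$ is scalar. If $\rho(g)^2=1$,
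then $\rho(G)$ is dihedral. Otherwise $\rho(E)\le\{\pm1\}\le\GEN{\rho(g)}$. Then $-1$ is the only involution of $\rho(G)$,
and $\rho(G)$ is fixed point free.

In type V, let $z$ be the involution of $Q_{16}$. The group $G/\GEN z$ has no large elements, so we may assume that
$\rho(z)=-1$. Again $-1$ is the only involution of $\rho(G)$. Every subgroup of $B$ is normal in $G$, so its fixed space
is $0$ or $V$. Thus $\rho(G)$ is fixed point free.

\medskip
(4) $\Rightarrow$ (1). Let $G$ be a bad group of least order satisfying (4). It is solvable by Corollary~\ref{Solvable},
and each proper subgroup with a large element is of one of the types I--V. Call an element \emph{mixed} if its order is
$4p$ for some odd prime $p$.

\begin{quote}
\emph{Claim 1. No abelian normal subgroup of $G$ contains a mixed element.}
\end{quote}

We first show that a mixed element $y$ has abelian centralizer. Otherwise $C_G(y)$ has a minimal non-abelian subgroup $K$,
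and $K\GEN y$ has an abelian normal subgroup of prime index. By Lemma~\ref{Index}, $K\GEN y$ is of type II, III or IV. But
such groups have no central mixed elements.

So, if the claim fails, passing to the centralizer gives an abelian normal subgroup $A=C_G(A)$ which contains a mixed
element. Write $A=A_2\times B$. By Lemmas~\ref{Squares} and~\ref{Index}, each element outside $A$ acts on $A$ in one of
the three ways (a), (b), (c) of Lemma~\ref{Index}. Moreover $[G:A]>2$, again by Lemma~\ref{Index}. Hence $[G:A]=4$ and all
three actions occur.

Let $T$ be a Sylow $2$-subgroup, so that $G=B\rtimes T$. Take $j,g\in T$ acting as in (a) and (c) respectively. Then
$A_2=\GEN{g^2}\times E$, $|g|\ge8$ and $A_2\GEN j$ is Hamiltonian. So $|g|=8$ and $j^2=g^4$. By Corollary~\ref{Local}(2),
$T$ is of type III, with inverted subgroup $C_T(g)=\GEN g\times E$. Therefore $T=\GEN{g,j}\times E$, where
$\GEN{g,j}\cong Q_{16}$, and $\GEN{g^2,j}\cong Q_8$ centralizes $B$. Modulo $\GEN{g^4}$, the subgroup $A\GEN j$ is abelian
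and $gj$ is an involution which neither centralizes $B$ nor inverts $j$. By Proposition~\ref{Split}, $B$ has no large
elements. So $G$ is of type V, a contradiction.

\begin{quote}
\emph{Claim 2. No proper normal subgroup of $G$ contains a mixed element.}
\end{quote}

Such a subgroup would be of one of the types I--V. In each case its Fitting subgroup contains a mixed element and is
abelian or Hamiltonian. By Claim~1 this Fitting subgroup is $Q\times B$, with $Q\cong Q_8\times E$ and $B\ne1$ abelian of
odd order, and none of the three abelian subgroups of index $2$ in $Q$ is normal in $G$. So some $3$-element $g$ permutes
these three subgroups cyclically. Then $\GEN g$ is not normal in $G$, and $|g|=3$ by Corollary~\ref{Local}(1).

By Maschke's theorem, $Z(Q)/Q'$ has a $g$-invariant complement in $Q/Q'$. Its preimage is a quaternion group, which
together with $g$ generates a copy of $\SL_2(3)$. Furthermore $g$ centralizes an element of $B$ of prime order $r$. This
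is clear if $B$ is a $3$-group, and follows from Corollary~\ref{Local}(1) otherwise. So $G$ contains $\SL_2(3)\times C_r$.
If $r=3$, this contradicts Proposition~\ref{Sporadic}(1). If $r\ge5$, the quotient $A_4\times C_r=C_2^2\rtimes C_{3r}$
contradicts Proposition~\ref{Frob}. Claim 2 follows.

\medskip
By Claim 2, $G=G'\GEN y$ for every mixed element $y$. By Corollary~\ref{Local}(2), there is an element $c$ of odd prime
order such that either $c$ is inverted by a $2$-element $g$ of order at least $8$, or $G$ contains $Q_8\times\GEN c$.

In the first case $c\in G'$ and $\GEN{g^2,c}$ contains a mixed element. So $G=G'\GEN{g^2}$. As $g$ is a $2$-element, this
gives $G=G'$, which is impossible.

In the second case, since $G/G'$ is cyclic, some $b\in Q_8$ of order $4$ lies in $G'$. Put $y=bc$. Then
$G=G'\GEN y=G'\GEN c$. As $G$ is solvable, $c\notin G'$ and the conjugates of $c$ generate $G$. Hence $M=N_G(\GEN c)$ is a
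proper subgroup, and it centralizes $c$. The core $N$ of $M$ centralizes all the conjugates of $c$, so $N\le Z(G)$. In
groups of types I--V every subgroup of odd order is normal. Therefore every proper subgroup containing $y$ lies in $M$.
Let $L/N$ be a minimal normal subgroup of $G/N$. Then $L\not\le M$, so $G=L\GEN y$, and $L\cap M=N$ because $L/N$ is
abelian. Thus $M=N\GEN y$ is abelian. But $Q_8\le M$. This contradiction completes the proof of
Theorem~\ref{Main}.\qed

\section{Examples and questions}

\begin{example}
Let $G=C_3\rtimes\GEN g$, where $g$ has order $8$ and inverts $C_3$. Since $\GEN g$ is not normal, $\Z G$ has non-trivial
bicyclic units. In a faithful representation of degree $2$ the eigenvalues of $g$ are $\pm\zeta$, with $\zeta$ of order
$8$, and $f_3(\zeta)\ne f_3(-\zeta)$. So $u_{3,4}(g)$ has infinite order modulo the centre. Nevertheless $G$ is of type IV,
and no Bass cyclic unit forms a free pair with a power of a bicyclic unit. Thus the answer to \cite[Question 7.1]{GR08}
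remains negative when the dihedral obstruction is removed. By Theorem~\ref{Main}, the additional exceptions are exactly
the groups of types IV and V.
\end{example}

\begin{example}
A high power of $S$ does not by itself compensate for the exponent $t$, so hypothesis (b) of Proposition~\ref{PingPong}
cannot be dropped. Let $S=\diag(2,1)$ and $\tau=\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$. The $C_i$ are
$\pm1$. Applying the proposition to $2\tau$ shows that $(S^s,(1+\tau)^2)$ is a free pair for large $s$. However, $1+\tau$
maps $e_2$ to $e_1$, so $S$ and $(1+\tau)S(1+\tau)\inv$ generate a solvable group. Hence $(S^s,1+\tau)$ is never a free
pair.
\end{example}

As in \cite{GR08}, the Bass cyclic units that we obtain have a sufficiently large parameter $m$. Our argument does not
decide whether the least admissible value suffices.

\begin{question}
If $G$ satisfies the conditions of Theorem~\ref{Main}, is there a free pair of the form
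$(u_{k,\phi(|a|)}(a),\beta_{x,h})$?
\end{question}

\end{document}
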